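# Cutoff for censored Glauber dynamics beyond the complete graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Lubetzky and Peres proved cutoff for the censored low-temperature Glauber dynamics of the Ising model on the complete graph. We prove cutoff, with the same window, for every interaction with bounded absolute row sums that is spectrally close to the mean-field one. The perturbation need not tend to zero and may have either sign. In particular, we obtain cutoff from the worst initial state on random $d$-regular graphs of large fixed degree, at inverse temperature $\beta/d$ with $1+C_K/d\le\beta\le K$. The phase transition there is at $\beta=1+1/d+O(d^{-2})$. In the same range, ordinary Glauber dynamics from a uniformly random configuration mixes in $O(n\log n)$ steps.

## 1. Introduction

Let $\Omega=\{-1,1\}^n$ and $m(x)=\frac1n\sum_i x_i$. A symmetric matrix $J$ with zero diagonal defines the Ising measure $\mu(x)\propto\exp(\frac12\langle x,Jx\rangle)$. A step of Glauber dynamics resamples a uniformly chosen spin from its conditional law. The *censored dynamics* lives on $\{m\ge0\}$: it makes a Glauber step and then replaces $x$ by $-x$ if $m(x)<0$.

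Let $d_n(k)$ denote a total variation distance to stationarity after $\lfloor k\rfloor$ steps. There is *cutoff at $\mathsf T_n$ with window $w_n=o(\mathsf T_n)$* if
$$\lim_{w\to\infty}\limsup_n d_n(\mathsf T_n+ww_n)=0,\qquad \lim_{w\to\infty}\liminf_n d_n(\mathsf T_n-ww_n)=1 .$$

For $\beta=1+\delta>1$ let $b(u)=\tanh(\beta u)-u$, and let $\zeta$ be the positive zero of $b$. Put
$$\lambda=-b'(\zeta)=\beta\zeta^2-\delta,\qquad N=\delta^2n,\qquad t_n^+=\frac{n}{2\lambda}\log N,\qquad t_n=\frac n{2\delta}\log N+t_n^+ .$$

### Previous results

On the complete graph, where $J_{ij}=\beta/n$, Levin, Luczak and Peres [LLP] showed that the censored dynamics mixes in $\Theta(n\log n)$ steps for fixed $\beta>1$. Ding, Lubetzky and Peres [DLP, Theorem 1] proved, when $N\to\infty$, cutoff with window $n/\delta$. It occurs at $t_n$ from the worst initial state and at $t_n^+$ from the all-plus state. Their proof relies on the magnetization being a Markov chain and on permutation symmetry. They also conjectured analogues for other geometries.

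On bounded-degree graphs, cutoff is known at sufficiently high temperature [LuS]. For random $d$-regular graphs at low temperature, with inverse temperature $\beta/d$, the best results I know are these.

- Following [GS, GSS], Li and Sly [LS] and Paliy and Sohn [PS] proved convergence to the plus phase in $O(n\log n)$ steps. They require $\beta$ above a large constant and an initial magnetization bounded away from zero.
- Galanis and Štefankovič [GŠ] proved convergence to the plus phase in $n^{3/2+o(1)}$ steps from the all-plus state, throughout the low-temperature regime.
- From a uniformly random start, convergence to $\mu$ in subexponential time is known for $\beta/d<1/(8\sqrt{d-1})$ ([GPY, Theorem 1.7], as quoted in [LS]).

None of these three gives cutoff or treats the worst initial state of the censored chain.

### New results

Write
$$J=\frac\beta n(\mathbf 1\mathbf 1^{T}-I)+B,\qquad \varepsilon_n=\frac1\delta\Big(\|B\|^2+\frac{|B\mathbf 1|}{\sqrt n}\Big).$$
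Here $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the operator norm. Both $\beta$ and $B$ may depend on $n$.

**Theorem 1.** *For every $K>1$ there are $\varepsilon_0>0$ and $C<\infty$ with the following property. Suppose that*
$$1<\beta\le K,\qquad \max_i\sum_j|B_{ij}|\le K,\qquad N\to\infty,\qquad \varepsilon_n\le\varepsilon_0 .$$
*Then the censored dynamics has cutoff with window $n/\delta$, at a time $\mathsf T_n$ from the worst initial state and at a time $\mathsf T_n^+$ from the all-plus state. For large $n$,*
$$|\mathsf T_n-t_n|+|\mathsf T_n^+-t_n^+|\le C\,\frac n\delta\,(1+\varepsilon_n\log N).$$

The case $B=0$ is the theorem of [DLP]. If $\varepsilon_n\to0$, the cutoff constants are those of [DLP]. The window remains $n/\delta$ even when $\varepsilon_n$ does not tend to zero.

**Corollary 2.** *Consider $d$-regular graphs whose nontrivial adjacency eigenvalues have modulus at most $\varrho d$, at inverse temperature $\beta/d$. Here $d$ and $\varrho$ may depend on $n$. If $1+C_K\varrho^2\le\beta\le K$ and $N\to\infty$, the censored dynamics has cutoff with window $n/\delta$ at time*
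$$(1+O(\varrho^2/\delta))\,t_n+O(n/\delta).$$

By Friedman's theorem [F], a random $d$-regular graph with $d\ge3$ fixed satisfies $\varrho\le2/\sqrt d$ with probability $1-o(1)$. The corollary then covers $1+4C_K/d\le\beta\le K$. The critical value is $d\operatorname{artanh}\frac1{d-1}=1+\frac1d+O(d^{-2})$, so the lower restriction on $\delta$ has the right order.

**Corollary 3.** *Under the hypotheses of Theorem 1, start the uncensored Glauber dynamics from any law invariant under $x\mapsto-x$, such as the uniform law. Its distance to $\mu$ after $\mathsf T_n+wn/\delta$ steps tends to $0$ as $n\to\infty$ and then $w\to\infty$.*

For fixed degree, the cutoff location is determined only up to a factor $1+O(1/(d\delta))$. Small degrees, unbounded $\beta$, and the conjectures of [DLP] for general transitive graphs are not covered.

### Method

Freezing the mean field leaves a dynamics that contracts gradients. The magnetization therefore obeys a scalar equation with a weak, exponentially fading memory. Bounding the memory term directly would cost an error proportional to the mixing time. We instead compare the process with deterministic trajectories that carry the same memory, using an invariant cone as in hyperbolic dynamics.

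Splitting off the top eigenvector is a known device; see for example [BBD]. The gradient and reverse Poincaré estimates follow the Bakry–Émery method [BGL]; see [PeS] for related uses of local Poincaré inequalities in cutoff.

## 2. Gradient estimates

Constants $c,C>0$, and those in $O(\cdot)$ and $\asymp$, depend only on $K$. We take $\varepsilon_0$ small in terms of them, and $n$ large. Terms $o(1)$ are uniform in the initial state. Set
$$\varepsilon=\varepsilon_n+N^{-1/4},\qquad \eta=\varepsilon\delta,\qquad \sigma=(\delta n)^{-1/2},\qquad H=\sqrt N/\delta .$$
Then $\|B\|^2$, $|B\mathbf 1|/\sqrt n$ and $n^{-1/2}$ are all at most $\eta$, and $\varepsilon\log N\le\varepsilon_n\log N+C$.

We have $\tanh u=u\phi(u^2)$ with $\phi(v)=\sum_{j\ge1}2/(v+(j-\frac12)^2\pi^2)$, so $\phi'<0$. Since $b(u)=\beta u\,(\phi(\beta^2u^2)-\phi(\beta^2\zeta^2))$, it follows that
$$b(u)\asymp u(\zeta^2-u^2)\ \text{ on }[-2,2],\qquad \zeta^2\asymp\delta\asymp\lambda,\qquad \zeta/\sigma\asymp\sqrt N. \tag{1}$$
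Also $b'(0)=\delta$ and $|b''(u)|\le C|u|$. On $[-1,1]$ we have $-1+c_0\le b'\le\delta$, where $c_0=\operatorname{sech}^2K$. Fix $r=c\zeta$, with $c$ so small that $\zeta+5r\le1$ and
$$b'\ge\delta/2\ \text{ on }[-5r,5r],\qquad b'\le-\lambda/2\ \text{ on }[\zeta-5r,1]. \tag{2}$$

Identify functions on $\Omega$ with their multilinear extensions, and write $\partial_i$ and $\nabla$ for derivatives. If $x^i$ is $x$ with spin $i$ flipped, then $f(x^i)-f(x)=-2x_i\partial_if(x)$, and
$$\partial_i(fg)(x)=f(x)\,\partial_ig(x)+g(x^i)\,\partial_if(x). \tag{3}$$
Put $\operatorname{Lip}(f)=\sqrt n\max_\Omega|\nabla f|$. Gradients inside $[-1,1]^n$ are averages of gradients at vertices, so $\max f-\min f\le2\operatorname{Lip}(f)$.

Until the end of Section 6 we use the *uncensored continuous-time* dynamics $X_t$, with semigroup $P_t$ and generator $L$. We write $m_t=m(X_t)$. We also use the frozen generators $L_z$, for $z\in[-1,1]$:
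$$Lf=\sum_j\big(\tanh((Jx)_j)-x_j\big)\partial_jf,\qquad L_zf=\sum_j\big(\tanh(\beta z+(Bx)_j)-x_j\big)\partial_jf .$$
For each of these generators the flip rates $\omega_j(x)$ lie in $[c,1-c]$. We have
$$\Gamma f:=L(f^2)-2fLf=4\sum_j\omega_j(\partial_jf)^2,$$
and likewise for $L_z$. By Cauchy–Schwarz,
$$|(L-L_z)f|\le\beta\,(|m-z|+1/n)\operatorname{Lip}(f). \tag{4}$$
Define the odd function $R$ by $Lm=b(m)+R$.

**Lemma 4.** *With $\gamma=1-C\sqrt\eta$, the following hold for all $f$ and $z$.*

1. $2\langle\nabla f,\nabla L_zf\rangle\le L_z|\nabla f|^2-2\gamma|\nabla f|^2$.
2. $2\langle\nabla f,\nabla Lf\rangle\le L|\nabla f|^2+2(b'(m)+C\eta)|\nabla f|^2$.
3. $\max|R|\le\operatorname{Lip}(R)\le C\eta$.

*Proof.* Let $\mathcal L$ be $L$ or $L_z$, with interaction matrix $\tilde J=J$ or $B$ and local fields $h_j$. Put $a_{ij}=\partial_i\tanh h_j$. By (3),
$$\partial_i\mathcal Lf=\mathcal L\partial_if-\partial_if+\sum_ja_{ij}\,(\partial_jf-2x_i\partial_i\partial_jf).$$
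Therefore
$$2\langle\nabla f,\nabla\mathcal Lf\rangle-\mathcal L|\nabla f|^2=2\langle\nabla f,(a-I)\nabla f\rangle-4\sum_{i,j}\big[\omega_j(\partial_i\partial_jf)^2+x_ia_{ij}\,\partial_if\,\partial_i\partial_jf\big].$$
We have $|a_{ij}|\le|\tilde J_{ij}|$ and $\sum_j\tilde J_{ij}^2\le C\eta$. Completing squares shows that the last term, with its sign, is at most $C\eta|\nabla f|^2$.

Let $S=\operatorname{diag}(\operatorname{sech}^2h_j)$. Taylor's formula gives $a_{ij}=(\tilde JS)_{ij}+O(\tilde J_{ij}^2)$. The error has absolute row and column sums $O(\eta)$, so $\|a-\tilde JS\|\le C\eta$. For $L_z$ this gives $\|a\|\le C\sqrt\eta$, which proves part 1.

For $L$, put $e=\mathbf 1/\sqrt n$ and write $J=\beta ee^T+B'$. Then $\|B'\|\le C\sqrt\eta$ and $|B'e|\le C\eta$. Thus $h_j=\beta m+(B'x)_j$, where both the mean and the mean square of the entries of $B'x$ are $O(\eta)$. With $s=\operatorname{sech}^2(\beta m)$, Taylor's formula gives
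$$|Se-se|\le C\sqrt\eta,\qquad |\langle e,Se\rangle-s|\le C\eta .$$
Consider
$$\Delta:=a-\beta s\,ee^T=\beta e(Se-se)^T+B'S+O(\eta).$$
Then $\|\Delta\|\le C\sqrt\eta$. Writing $B'Se=sB'e+B'(Se-se)$, we also get $|\Delta e|\le C\eta$. For $v=pe+q$ with $q\perp e$, it follows that
$$\langle v,av\rangle\le(\beta s+C\eta)p^2+C\sqrt\eta\,(|p||q|+|q|^2)\le(\beta s+C\eta)|v|^2,$$
where we used $\beta s\ge c_0$. Since $\beta s-1=b'(m)$, this proves part 2.

Finally, $R=\frac1n\sum_j\tanh h_j-\tanh(\beta m)$, so $|\sqrt n\,\nabla R-\Delta e|\le C/n$. Part 3 follows, because $R$ is odd. ∎

We assume from now on that $\gamma\ge1-c_0/4$.

## 3. Comparison with deterministic trajectories

We use the Burkholder–Rosenthal inequality in the following form. A martingale $M$ from $0$, with $\langle M\rangle\le v$ and jumps of size at most $j$, satisfies $\|\sup|M|\|_4\le C(\sqrt v+j)$.

A *frozen pair* consists of a continuous path $z_t\in[-1,1]$ and probability measures $\rho_t$ on $\Omega$ with $\dot\rho_t=\rho_tL_{z_t}$. Given such a pair, define
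$$y_t=y_0e^{-\gamma t}+\int_0^te^{-\gamma(t-s)}|m_s-z_s|\,ds .$$
We take $y_0=0$ if $X_0$ is deterministic and $\rho_0$ is the point mass at $X_0$. Otherwise we take $y_0=2$.

**Lemma 5.** *For every function $g$ and time $t$,*
$$|g(X_t)-\rho_tg|\le\beta\operatorname{Lip}(g)\,y_t+\xi^g_t,\qquad \xi_t^g=C\operatorname{Lip}(g)/n+|M^{g,t}_t| .$$
*Here $(M_s^{g,t})_{s\le t}$ is a martingale from $0$, and*
$$d\langle M^{g,t}\rangle_s\le\tfrac4n\operatorname{Lip}(g)^2e^{-2\gamma(t-s)}ds,\qquad \|\xi_t^g\|_4\le C\operatorname{Lip}(g)/\sqrt n .$$
*For a second frozen pair $(z',\rho')$, the same bound holds with $g(X_t)$, $m_s$, $\xi_t^g$ replaced by $\rho_t'g$, $z_s'$, $0$. In that case one may take $y_0=0$ if $\rho_0'=\rho_0$.*

*Proof.* Solve $\partial_sg_s=-L_{z_s}g_s$ with $g_t=g$. Then $\rho_tg=\rho_0g_0$. Lemma 4(1) and the maximum principle give $\operatorname{Lip}(g_s)\le e^{-\gamma(t-s)}\operatorname{Lip}(g)$. By Dynkin's formula,
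$$g(X_t)-\rho_tg=g_0(X_0)-\rho_0g_0+\int_0^t(L-L_{z_s})g_s(X_s)\,ds+M_t^{g,t}. \tag{5}$$
Apply the oscillation bound to $g_0$ and (4) to the integral. The martingale has bracket $\int\Gamma g_s(X_s)\,ds$ and jumps at most $2\operatorname{Lip}(g)/\sqrt n$. For two frozen pairs, differentiate $\rho_s'g_s$ instead. ∎

A *reference* is a frozen pair that also satisfies
$$\dot z_t=b(z_t)+\rho_tR .$$
We do not require $z_0=\rho_0m$. This is a smooth finite-dimensional ODE, and $\max|R|<|b(\pm1)|$. So every initial condition with $|z_0|\le1$ gives a reference for all times, depending continuously on that initial condition.

The *symmetric reference* has $z\equiv0$ and $\rho_0$ uniform. It is a reference because $\rho_t$ is flip-invariant and $R$ is odd. Comparison with it gives
$$|R(X_t)|\le C\eta\Big(e^{-\gamma t}+\int_0^te^{-\gamma(t-s)}|m_s|\,ds\Big)+\xi_t^0,\qquad \|\xi_t^0\|_4\le C\delta\sigma. \tag{6}$$
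The same bound, with $z$ in place of $m$ and without $\xi^0$, holds for $|\rho_tR|$ along any frozen pair.

Let $M$ be the martingale part of $m_t$. Define
$$V_t=\int_0^te^{-\delta(t-s)}dM_s,\qquad G=\Big\{|V_t|+\int_0^te^{-\delta(t-s)}\xi_s^0\,ds\le\varepsilon\zeta\ \text{ for all }t\le H\Big\}.$$
On each block $[j/\delta,(j+1)/\delta]$, the supremum of each of the two terms in $G$ has $L^4$ norm at most $C\sigma$. To see this, replace $t$ in the exponential by the right endpoint of the block, which costs a bounded factor. Then use $d\langle M\rangle\le4\,dt/n$ and (6). A union bound gives, for every initial state,
$$\mathbb P(G^c)\le C\sqrt N\,(\sigma/\varepsilon\zeta)^4\le CN^{-1/2}.$$

**Lemma 6 (coarse motion).** *Let $u$ be the path $z$ of a reference, or the path $m$ on the event $G$. Let $0\le s\le t\le H$.*

1. *If $u_s\ge r/2$, then $u_t$ is within $r/4$ of the interval with endpoints $u_s$ and $\zeta$. If also $t-s\ge C/\delta$, then $|u_t-\zeta|\le r/4$. The same holds for $-u$.*
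2. *If $|u|\le4r$ on $[0,t]$, then $\zeta\int_0^t|u|\le C(1+\eta t)$.*

*Proof.* Put
$$U_t=\int_0^te^{-\delta(t-s)}\big(du_s-b(u_s)\,ds\big),\qquad \bar u=u-U,\qquad v=\sup_{t\le H}|U_t| .$$
Then $\bar u$ is absolutely continuous, with derivative $b(u)+\delta U$. By (1), $\frac d{dt}|\bar u|\le-c|\bar u|^3$ whenever $|\bar u|\ge C(\zeta+v)$. Hence $|u_t|\le C(\zeta+v+t^{-1/2})$, and
$$\sup_{t\le H}\int_0^te^{-\delta(t-s)}|u_s|\,ds\le C(\zeta+v)/\delta .$$
Insert (6) in the definition of $U$, and use the definition of $G$ and commutativity of convolution. This gives $v\le\varepsilon\zeta+C\eta+C\varepsilon(\zeta+v)$, so $v\le C\varepsilon\zeta$. Consequently
$$\Big|\frac{d\bar u}{dt}-b(\bar u)\Big|\le C\varepsilon\zeta\,(\zeta+|\bar u|)^2 .$$

At distance at least $r/8$ from $\{0,\pm\zeta\}$, (1) gives $|b(\bar u)|\ge c(\zeta+|\bar u|)^3$. There $\bar u$ moves in the direction of $b(\bar u)$, with speed at least $|b(\bar u)|/2$. Since $v\le r/16$ and $\int_0^\infty(\zeta+u)^{-3}du\le C/\delta$, part 1 follows.

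For part 2, integrate the inequality $\frac d{dt}|\bar u|\ge\frac\delta2|\bar u|-C\varepsilon\zeta^3$, which holds almost everywhere. ∎

Given a reference, put
$$\alpha_t=m_t-z_t,\qquad k_t=\int_0^1b'(z_t+u\alpha_t)\,du,\qquad \xi_t=\xi_t^R .$$
By Lemmas 4 and 5,
$$d\alpha_t=\big(k_t\alpha_t+R(X_t)-\rho_tR\big)dt+dM_t,\qquad |R(X_t)-\rho_tR|\le C_1\eta\,y_t+\xi_t. \tag{7}$$
Set $\theta=2C_1\eta/c_0$. We may assume $\theta\le\frac14\min(c_0,\gamma,\delta,\lambda,r)$.

**Lemma 7 (cone inequality).** *For either sign, $W=\pm(\alpha-V)-\theta y$ is absolutely continuous. At almost every time with $|m_t|,|z_t|\le2\zeta$,*
$$\dot W\ge kW-\theta|W|-F,\qquad\text{where } F_t=C\delta|V_t|+\xi_t .$$
*Moreover $\|F_t\|_4\le C\delta\sigma$ for every $t$.*

*Proof.* The martingale terms in $\alpha$ and $V$ cancel, and (7) gives
$$\dot W\ge\pm k\alpha-C_1\eta y-\xi-\delta|V|+\theta\gamma y-\theta|\alpha| .$$
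Substituting $\pm\alpha=W+\theta y\pm V$, we get
$$\dot W\ge kW-\theta|W|+\big[\theta(k+\gamma-\theta)-C_1\eta\big]y-(|k|+\delta+\theta)|V|-\xi .$$
The bracket is nonnegative because $k+\gamma-\theta\ge c_0/2$. Also $|k|\le C\delta$ in the stated region. The moment bound follows from those for $V$ and $\xi$. ∎

## 4. Escape from zero magnetization

Let $\tau$ be the first time that $|m_t|\ge r$, and $\tau'$ the first time that $|m_t|\ge4r$. We first show that the process quickly chooses a side of any given reference and then stays on that side.

**Lemma 8.** *Fix $A\ge1$, put $s_0=A^3/\delta$, and let $n$ be large in terms of $A$. Let $s_0\le t\le H$ and $|m(x)|<r$. Take a reference with $\rho_0$ the point mass at $x$ and $|z|\le3r$ on $[0,t]$. With $\mathbb P_x$-probability at least $1-C/A$, there is a single sign such that*
$$\pm(m_s-V_s-z_s)\ge\sigma\exp\int_{s_0}^s(k_u-\theta)\,du\qquad\text{for all } s_0\le s\le t\wedge\tau' .$$

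*Proof.* Let $\kappa=s_0\wedge\inf\{s:|\alpha_s|\ge4A\sigma\}$. Then $\kappa\le\tau'$, and $k\ge\delta/2$ up to time $t\wedge\tau'$ by (2). Dynkin's formula, (7) and $\Gamma m\ge c/n$ give
$$CA^2\sigma^2\ge\mathbb E[\alpha_\kappa^2-\alpha_0^2]\ge\mathbb E\int_0^\kappa\Big(\delta\alpha^2-2C_1\eta|\alpha|y-2|\alpha|\xi+\frac cn\Big)ds .$$
Since $y_0=0$, Young's convolution inequality gives $\int_0^\kappa|\alpha|y\le\gamma^{-1}\int_0^\kappa\alpha^2$. Also $2|\alpha|\xi\le\frac\delta2\alpha^2+\frac2\delta\xi^2$. Hence
$$CA^2\sigma^2\ge\frac cn\,\mathbb E\kappa-\frac2\delta\,\mathbb E\int_0^\kappa\xi_s^2\,ds .$$
By optional stopping,
$$\mathbb E\big[1_{s<\kappa}(M_s^{R,s})^2\big]\le\mathbb E\langle M^{R,s}\rangle_{s\wedge\kappa}\le\frac{C\eta^2}n\int_0^se^{-2\gamma(s-u)}\,\mathbb P(\kappa>u)\,du .$$
Integrating in $s$ gives $\mathbb E\int_0^\kappa\xi^2\le C\eta^2\,\mathbb E\kappa/n$. As $\eta^2/\delta$ is small, we obtain $\mathbb E\kappa\le CA^2/\delta$. So $\mathbb P(\kappa=s_0)\le C/A$.

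Next, with probability at least $1-C/A$,
$$|V_s|\le A\sigma\quad\text{and}\quad\int_s^\infty e^{-\delta(u-s)/4}F_u\,du\le A\sigma\qquad\text{for all }s\le s_0. \tag{8}$$
Indeed, on a block of length $1/\delta$ the supremum of each quantity has $L^4$ norm at most $C\sigma$, and there are at most $A^3+1$ blocks.

Suppose that $\kappa<s_0$ and that (8) holds. Define $W$ using the sign of $\alpha_\kappa$. Since $\theta y_\kappa\le4A\sigma\theta/\gamma\le A\sigma$, we have $W_\kappa\ge2A\sigma$. As long as $W>0$ and $s\le t\wedge\tau'$, Lemma 7 and $k-\theta\ge\delta/4$ give
$$W_s\ge e^{\int_\kappa^s(k-\theta)}\Big(W_\kappa-\int_\kappa^se^{-\delta(u-\kappa)/4}F_u\,du\Big)\ge A\sigma\, e^{\int_\kappa^s(k-\theta)} .$$
So $W$ stays positive up to $t\wedge\tau'$. The claim follows from $\pm(\alpha-V)\ge W$. ∎

Let $Q(t)=\max_x\mathbb P_x(\tau>t)$. This function is continuous and decreases from $1$ to $0$. Let $T_0$ be the first time at which $Q=1/2$.

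**Proposition 9.** *We have*
$$T_0=\frac{\log N}{2\delta}+O\Big(\frac{1+\varepsilon\log N}\delta\Big).$$
*For each $p\in(0,\frac12)$ there is $w$ such that, for large $n$, $Q(T_0+w/\delta)\le p$ and $Q(T_0-w/\delta)\ge1-p$.*

*Proof.* **Barriers.** Given $x$ and $t\le H$, there are references $z^\uparrow,z^\downarrow$, each with $\rho_0$ the point mass at $x$, such that
$$z_t^\uparrow=2r,\qquad z_t^\downarrow=-2r,\qquad |z^\uparrow|,|z^\downarrow|\le3r\ \text{ on }[0,t].$$
Indeed, by Lemma 6(1) the initial values $z_0=\pm3r$ give $\pm z_t>2r$. By continuity, both terminal values $\pm 2r$ are attained. The bound on $[0,t]$ also follows from Lemma 6(1).

**Upper bound on $T_0$.** Let $t=T_0\wedge H$, and choose $x$ with $\mathbb P_x(\tau>t)\ge\frac12$. Fix $A$ so that the failure probability in Lemma 8 is at most $\frac14$. We may assume $t\ge s_0$. Some outcome in $G\cap\{\tau>t\}$ satisfies the conclusion of Lemma 8 for $z^\uparrow$. For that outcome,
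$$4r\ge\sigma\exp\int_{s_0}^t(k-\theta).$$
Now $k\ge\delta-C\zeta(|m|+|z^\uparrow|)$, so Lemma 6(2) gives $(\delta-C\eta)t\le\frac12\log N+C$. In particular $t<H$, so $t=T_0$.

**Lower bound on $T_0$.** Start from the uniform law, and put $v(t)=\sup_{s\le t}\mathbb Em_s^2$. Use (5) for the symmetric reference, together with the Poincaré inequality $\operatorname{Var}(g_0)\le\operatorname{Lip}(g_0)^2/n$ of the uniform law. This gives
$$\|R(X_t)\|_2\le C\eta\big(n^{-1/2}+v(t)^{1/2}\big).$$
Since $ub(u)\le\delta u^2$,
$$\frac d{dt}\mathbb Em_t^2\le(2\delta+C\eta)v(t)+\frac Cn .$$
By Gronwall's inequality, $v(t)\le C\sigma^2e^{(2\delta+C\eta)t}$. On the other hand, $\mathbb P(\tau\le T_0)\ge\frac12$ and Lemma 6(1) give $v(T_0)\ge cr^2$. Hence $(2\delta+C\eta)T_0\ge\log N-C$.

**Concentration.** We find $w$ such that, for large $n$ and all $t\in[w/\delta,H]$,
$$Q(t)\ge p\quad\Longrightarrow\quad Q(t-w/\delta)\ge1-p. \tag{9}$$
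Applying (9) at $t=T_0$, and its contrapositive at $t=T_0+w/\delta$, then finishes the proof.

Choose $x$ with $\mathbb P_x(\tau>t)\ge p$, and take the two barriers. Let $G'$ be the event that $G$ holds and that the conclusion of Lemma 8 holds for both barriers. Choose $A=A(p)$ so that $\mathbb P_x(G')\ge1-p^2/2$. Consider the event
$$\mathcal E=\{\tau>s_0,\ \ z_{s_0}^\downarrow<m_{s_0}-V_{s_0}<z_{s_0}^\uparrow\},$$
which is determined by the path up to time $s_0$.

On $G'\cap\{\tau>t\}$, the path $m-V$ lies strictly between the barriers at time $t$. By Lemma 8 it also does so at time $s_0$. Thus $\mathbb P_x(\mathcal E)\ge p-p^2/2\ge p/2$.

On $G'\cap\mathcal E$, the path $m-V$ stays between the barriers on $[s_0,t\wedge\tau']$. Hence $|m|<4r$ there, and so $\tau'>t$. By Lemma 6(1) this forces $\tau>t-C/\delta$. Therefore
$$\mathbb P_x(\tau>t-C/\delta\mid\mathcal E)\ge1-p .$$
The Markov property at time $s_0$ gives (9) with $w=A^3+C$. ∎

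## 5. Relaxation near $\zeta$

In this section all times are at most $H/2$.

### A fixed point and two approaching references

Let $\rho^z$ be the stationary law of $L_z$. Apply (6) to the constant frozen pair $(z,\rho^z)$ to get $|\rho^zR|\le C\eta|z|$; that bound is valid at all times, so its transient term may be dropped. By the intermediate value theorem there is a constant reference $(z_*,\rho_*)$ with $|z_*-\zeta|\le C\varepsilon\zeta$.

Let $z^\pm$ be the references started from $(\zeta\pm3r,\rho_*)$, and put $D_t^\pm=\pm(z_t^\pm-z_*)$.

**Lemma 10.** *Each $D=D^\pm$ is positive and satisfies*
$$-C\delta\le\dot D/D\le-c\delta,\qquad \int_0^te^{-\gamma(t-s)}D_s\,ds\le CD_t .$$
*Also $e^{-\gamma t}\le CD_t$ for $t\ge1/\delta$. The time $T_\pm$ at which $D^\pm=\sigma$ satisfies*
$$T_\pm=\frac{\log N}{2\lambda}+O\Big(\frac{1+\varepsilon\log N}\delta\Big).$$

*Proof.* Let $k$ be the slope of the chord of $b$ between $z_t^\pm$ and $z_*$. By Lemma 6 and (2), $-C\delta\le k\le-\lambda/2$. By Lemma 5,
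$$|\dot D-kD|\le C\eta y,\qquad \dot y=-\gamma y+|D|,\qquad y_0=0 .$$
The function $D-c_0y/4$ is initially positive. At a first zero, its derivative would be at least $(k+\gamma-c_0/4-C\eta)D>0$, which is impossible. Hence $0\le y<4D/c_0$, and $\dot D/D=k+O(\eta)$. This proves the first two bounds.

For $t\ge1/\delta$ we have $y_t\ge e^{-\gamma t}\int_0^{1/\delta}D\ge ce^{-\gamma t}\zeta/\delta$, which proves the third.

Finally, $k=-\lambda+O(\zeta D+\eta)$ and $\zeta\int_0^tD\le C$. So $\log(D_t/\zeta)=-\lambda t+O(1+\eta t)$, which gives the estimate for $T_\pm$. ∎

### Trapping the process between references

Define
$$\Sigma=\{x:|m(x)-\zeta|\le\tfrac52r\},\qquad \Sigma_\pm=\{x\in\Sigma:\pm(m(x)-\zeta)\ge\tfrac32r\}.$$

**Lemma 11.** *For $x\in\Sigma$ and both signs,*
$$\mathbb E_x\big[1_G\,\big(\pm(m_t-z_*)-D_t^\pm\big)_+\big]\le C\sigma. \tag{10}$$
*For $x\in\Sigma_\pm$, with the matching sign,*
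$$\mathbb E_x\big[1_G\,\big(cD_t^\pm\mp(m_t-z_*)\big)_+\big]\le C\sigma. \tag{11}$$

*Proof.* Take any reference with $|z_0-\zeta|\le3r$ and $\pm(m(x)-z_0)\ge r/2$. The corresponding $W$ has $W_0\ge r/2-2\theta\ge0$. On $G$, Lemma 6 and (2) give $k\le-\lambda/2$. By Lemma 7, the negative part $W_-$ then satisfies
$$\frac d{dt}W_-\le-\frac\lambda4W_-+F .$$
Integrating, and using $\pm\alpha\ge W-|V|$, we get
$$\mathbb E_x\big[1_G\,\big(\pm(m_t-z_t)\big)_-\big]\le C\sigma .$$

Applied to the references $z^+$ and $z^-$, this gives (10). For (11), apply it to the shifted reference $z^\pm_{t_1+t}$, where $z_{t_1}^\pm=\zeta\pm r$. By Lemma 10, $t_1\le C/\delta$ and $D^\pm_{t_1+t}\ge cD_t^\pm$. (The proof of Lemma 10 is valid up to time $H$.) ∎

Let $\hat x=x$ if $m(x)\ge0$, and $\hat x=-x$ otherwise. Call a law $\nu$ on $\Omega$ *$p$-settled* if there is a measure $0\le\nu'\le\nu$ of mass at least $1-p$ such that
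$$\nu'|m-z_*|\le C_*\sigma,\qquad \nu'|g-\rho_*g|\le C_*\sigma\operatorname{Lip}(g)\quad\text{for all }g .$$
Here $C_*$ is a large constant depending only on $K$. Every law is $1$-settled, and a mixture of settled laws is settled with the average value of $p$.

**Lemma 12.** *The law of $\hat X_t$ under $\mathbb P_x$ is $CN^{-1/2}$-settled in each of these cases:*

- *$\hat x\in\Sigma_\pm$ and $t\ge T_\pm$, with matching signs;*
- *$\hat x\in\Sigma$ and $t\ge\max(T_+,T_-)$.*

*Proof.* By symmetry assume $x=\hat x$. On $G$ we have $m_t>0$. Let $\nu'=\mathbb P_x(X_t\in\cdot\,,\,G)$. Put $D=D^\pm$ in the first case and $D=D^++D^-$ in the second. Lemma 11 gives
$$\mathbb E[1_G|m_s-z_*|]\le D_s+C\sigma\qquad\text{for all }s\le t .$$
Apply Lemma 5 to the constant reference. By Lemma 10, $\mathbb E[1_Gy_t]\le C(D_t+\sigma)\le C\sigma$. Since $n^{-1/2}\le C\sigma$, both required bounds follow. ∎

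### From settled laws to total variation

**Lemma 13.** *Fix $w\ge0$ and put $s=(w+1)/\delta$. If $\nu_1,\nu_2$ are $p$-settled and $|f|\le1$, then*
$$|\nu_1P_sf-\nu_2P_sf|\le4p+Ce^{-cw}+o(1),$$
*uniformly in $\nu_1,\nu_2$ and $f$.*

*Proof.* Lemma 4(2) and the Feynman–Kac formula give, for every $g$,
$$|\nabla P_tg|^2(x)\le\mathbb E_x\Big[e^{2\int_0^t(b'(m_u)+C\eta)\,du}\,|\nabla g|^2(X_t)\Big]\le e^{4\delta t}P_t|\nabla g|^2(x). \tag{12}$$
Hence
$$1\ge P_tf^2-(P_tf)^2=\int_0^tP_u\Gamma(P_{t-u}f)\,du\ge c\,|\nabla P_tf|^2\int_0^te^{-4\delta u}du .$$
Taking $t=1/\delta$ gives $\operatorname{Lip}(P_{1/\delta}f)\le C/\sigma$.

Suppose $m(x)\ge\zeta-3r$. On $G$ we then have $b'(m_u)+C\eta\le-\lambda/4$ for all $u\le H$. Apply (12) with $g=P_{1/\delta}f$ and $t=w/\delta$ to obtain
$$n|\nabla P_sf|^2(x)\le C\sigma^{-2}\big(e^{-cw}+e^{4w}\,\mathbb P_x(G^c)\big).$$

Let $\chi$ equal $0$ below $\zeta-3r$, equal $1$ above $\zeta-2r$, and be linear in between. Put $g=\chi(m)P_sf$. By (3),
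$$\sigma\operatorname{Lip}(g)\le Ce^{-cw}+o(1)+\sigma/r=Ce^{-cw}+o(1).$$
For a $p$-settled law $\nu$ we have $\nu'(g\ne P_sf)\le C\sigma/r=o(1)$. Therefore
$$|\nu P_sf-\rho_*g|\le2p+Ce^{-cw}+o(1).$$
Apply this to $\nu_1$ and $\nu_2$. ∎

## 6. Proofs of the main results

Call $f$ *even* if $f(-x)=f(x)$. The distance to equilibrium modulo the global flip is
$$\bar d_x(t)=\tfrac12\sup\{|P_tf(x)-\mu f|:\ f\text{ even},\ |f|\le1\}.$$
Set
$$T=T_0+T_-,\qquad \mathsf T_n=nT,\qquad \mathsf T_n^+=nT_+ .$$
Proposition 9 and Lemma 10 give the location estimates of Theorem 1. For small $\varepsilon_0$, they also show that $T\ge\max(T_+,T_-)$ and that $T$ and $T_+$ have order $\delta^{-1}\log N=o(H)$.

Let $\tau_\Sigma$ be the first time that $\hat X_t\in\Sigma$. By Lemma 6(1), $\tau_\Sigma\le\tau+C/\delta$ on $G\cap\{\tau\le H/2\}$. The jumps of $m$ have size $2/n<r$. So $\hat X_{\tau_\Sigma}\in\Sigma_-$ if $|m_0|<r$, and $\hat X_{\tau_\Sigma}\in\Sigma_+$ if $X_0=\mathbf 1$.

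### Upper bounds

Fix $p\in(0,\frac12)$, take $w$ large, and let $t=T+w/\delta$.

- If $|m(x)|<r$, Proposition 9 gives $t-\tau_\Sigma\ge T_-$ with probability at least $1-p/2-o(1)$.
- If $|m(x)|\ge r$, then $\tau=0$, and $t-\tau_\Sigma\ge\max(T_+,T_-)$ with probability $1-o(1)$.

By the strong Markov property and Lemma 12, the law of $\hat X_t$ is $p$-settled for every $x$ and all large $n$. Averaging over $x\sim\mu$ shows that the image $\hat\mu$ of $\mu$ under $x\mapsto\hat x$ is $p$-settled as well. Since $p$ is arbitrary, for each fixed $A$,
$$\mu\big(\big||m|-z_*\big|\ge A\sigma\big)\le C_*/A+o(1),\qquad \mu(m=0)=o(1). \tag{13}$$

The semigroup preserves even functions. So Lemma 13, applied to the law of $\hat X_t$ and to $\hat\mu$, gives
$$\max_x\bar d_x\big(T+(2w+1)/\delta\big)\le2p+Ce^{-cw}+o(1).$$
From the all-plus state, $\tau_\Sigma\le C/\delta$ on $G$ and the entrance is in $\Sigma_+$. The same bound therefore holds for $\bar d_{\mathbf 1}$ with $T_+$ in place of $T$.

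### Lower bounds

For large $w$, Proposition 9 provides $x$ with $\mathbb P_x(\tau>T_0-w/\delta)\ge1-p$. In particular $|m(x)|<r$. Let $t=T-2w/\delta$, and note that $\tau_\Sigma\ge\tau$.

If $\tau_\Sigma>t$, then $z_*-|m_t|\ge2r$, and $r/\sigma\to\infty$.

If $T_0-w/\delta<\tau_\Sigma\le t$, then $t-\tau_\Sigma\le T_--w/\delta$. Lemma 10 gives $D^-_{t-\tau_\Sigma}\ge e^{cw}\sigma$. We apply (11) and Markov's inequality to the process restarted at $\tau_\Sigma$.

Together, the two cases give
$$\mathbb P_x\big(z_*-|m_t|\ge ce^{cw}\sigma\big)\ge1-p-Ce^{-cw}-o(1).$$
This event is even, so (13) yields
$$\bar d_x(T-2w/\delta)\ge1-p-Ce^{-cw}-o(1).$$

From the all-plus state take $t=T_+-w/\delta$. If $\tau_\Sigma>t$, then $m_t-z_*\ge2r$. Otherwise $D^+_{t-\tau_\Sigma}\ge e^{cw}\sigma$, and (11) applies with the plus sign. Hence $\bar d_{\mathbf 1}(t)\ge1-Ce^{-cw}-o(1)$.

This proves both cutoffs for $\bar d$, with window $1/\delta$.

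### Discrete time

Transfers of cutoff between continuous-time and lazy chains are due to Chen and Saloff-Coste [CS]. We give a direct argument. Let $\mathsf P=I+L/n$ be the Glauber kernel, and define $d_x(k)$ as $\bar d_x$ with $\mathsf P^k$ in place of $P_t$. The relevant $k$ have order $(n/\delta)\log N$, so $\sqrt k=o(n/\delta)$.

Since $d_x$ is nonincreasing,
$$\bar d_x(t)\le d_x(k)+\mathbb P(\operatorname{Poi}(nt)<k).$$
Taking $nt=k+n/\delta$ transfers the lower bounds.

For the upper bounds, note that the holding probabilities are at least $c$. So $\mathsf P=(1-q)I+q\mathsf P'$ for a Markov kernel $\mathsf P'$ and a fixed $q\in(0,1)$. Thus $\mathsf P^k$ and $P_t$ are mixtures of powers of $\mathsf P'$, with weights $\operatorname{Bin}(k,q)$ and $\operatorname{Poi}(qnt)$ respectively.

Center these weights at $qk$ and scale by $\sqrt k$. By the local limit theorem, the histograms of $\operatorname{Bin}(k,q)$ and $\operatorname{Poi}(q(k+s\sqrt k))$ converge in $L^1$ to the densities of $\mathcal N(0,q(1-q))$ and $\mathcal N(qs,q)$. By Wiener's Tauberian theorem, the translates of a Gaussian density span a dense subspace of $L^1(\mathbb R)$. Hence for each $p>0$ there are finitely many reals $a_i,s_i$, independent of $k$, such that for large $k$,
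$$\Big\|\operatorname{Bin}(k,q)-\sum_ia_i\operatorname{Poi}\big(q(k+s_i\sqrt k)\big)\Big\|_{\ell^1}\le p .$$
It follows that
$$d_x(k)\le p+\sum_i|a_i|\,\bar d_x\big((k+s_i\sqrt k)/n\big).$$
Take $k=\lfloor\mathsf T_n+wn/\delta\rfloor$, or the same with $\mathsf T_n^+$ for the all-plus state. Letting $n\to\infty$, then $w\to\infty$, then $p\to0$ transfers the upper bounds.

### The censored chain

Under the map $x\mapsto\{x,-x\}$, the censored and uncensored chains project to the same irreducible chain. Its distance to stationarity is $d_x(k)$. On the censored state space this map identifies only states with $m=0$. The formula $\|\nu-\pi\|_{\rm TV}=\sum_y(\pi(y)-\nu(y))_+$ therefore shows that the censored chain's distance differs from $d_x(k)$ by at most $\mu(m=0)$. This is $o(1)$ by (13), and Theorem 1 is proved. ∎

### Proof of Corollary 2

Here $J$ is $\beta/d$ times the adjacency matrix. Thus
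$$\|B\|\le\beta(\varrho+1/n),\qquad B\mathbf 1=\frac\beta n\mathbf 1,\qquad \sum_j|B_{ij}|\le2\beta .$$
So $\varepsilon_n\le C(\varrho^2+1/n)/\delta$. Since $(\log N)/(n\delta)=\delta(\log N)/N\to0$, the claim follows from Theorem 1 with $2K$ in place of $K$. ∎

### Proof of Corollary 3

If $\nu$ is flip-invariant, so is the signed measure $\nu\mathsf P^k-\mu$. Its total variation norm is therefore attained on an even test function, and is at most $\max_xd_x(k)$. ∎

## References

- [BBD] R. Bauerschmidt, T. Bodineau, B. Dagallier, *Kawasaki dynamics beyond the uniqueness threshold*, Probab. Theory Related Fields (2025).
- [BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
- [CS] G.-Y. Chen, L. Saloff-Coste, *Comparison of cutoffs between lazy walks and Markovian semigroups*, J. Appl. Probab. 50 (2013).
- [DLP] J. Ding, E. Lubetzky, Y. Peres, *Censored Glauber dynamics for the mean field Ising model*, J. Stat. Phys. 137 (2009); arXiv:0812.0633.
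- [F] J. Friedman, *A proof of Alon's second eigenvalue conjecture and related problems*, Mem. Amer. Math. Soc. 195 (2008).
- [GPY] R. Gheissari, W. Perkins, C. Yap, *Fixed-magnetization Ising on random graphs up to reconstruction*, preprint (2025).
- [GS] R. Gheissari, A. Sinclair, *Low-temperature Ising dynamics with random initializations*, arXiv:2106.11296.
- [GSS] R. Gheissari, A. Sly, Y. Sohn, *Rapid phase ordering for Ising and Potts dynamics on random regular graphs*, preprint (2025).
- [GŠ] A. Galanis, D. Štefankovič, *Low-temperature sampling via equilibrium disagreements*, arXiv:2611.08416.
- [LLP] D. Levin, M. Luczak, Y. Peres, *Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability*, arXiv:0712.0790.
- [LS] Z. Li, A. Sly, *Improved rapid phase ordering for Ising dynamics on random regular graphs*, arXiv:2610.27673.
- [LuS] E. Lubetzky, A. Sly, *Universality of cutoff for the Ising model*, arXiv:1407.1761.
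- [PeS] F. Pedrotti, J. Salez, *The local product condition implies cutoff*, arXiv:2607.05345.
- [PS] V. Paliy, Y. Sohn, *Rapid mixing within a phase for Ising models*, arXiv:2610.23777.
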